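\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\ip}{\int_\mathbb{R}}
\newcommand{\bV}{\hat{v}}
\newcommand{\CalL}{\mathcal{L}}
\newcommand{\CalD}{\mathcal{D}}
\DeclareMathOperator{\Real}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title[Stability of Monotone Shocks with Capillarity]{A Short Proof of Spectral Stability for Monotone Shocks in Isentropic Gas Dynamics with Capillarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{35Q30, 35Q35}
\keywords{gas dynamics, shock wave stability, capillarity}

\begin{abstract}
We give a short proof of Humpherys' theorem that small-amplitude shock layers in Slemrod's model of a gas with capillarity are spectrally stable. The proof rests on one exact energy identity, obtained by weighting the effective velocity with the inverse of the linearized pressure--capillarity operator. The identity has no error terms, and the only property of the profile needed to apply it is the sign of its derivative. It therefore shows that every monotone shock is spectrally stable, whatever its amplitude. In particular, the Hopf-like bifurcations of monotone shocks left open by the earlier analysis do not occur.
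\end{abstract}
\maketitle
\thispagestyle{empty}

\section{Introduction}
\label{int}

In Lagrangian coordinates, Slemrod's model \cite{Sl,HaSl} of an isentropic gas with capillarity reads
\begin{equation}
\label{slemrod}
\begin{split}
v_t-u_x&=0,\\
u_t+p(v)_x&=\left(\frac{u_x}{v}\right)_x-d\,v_{xxx}.
\end{split}
\end{equation}
The unknowns are the specific volume $v>0$ and the velocity $u$. The constant $d\geq0$ measures capillarity, and the pressure $p\in C^2(0,\infty)$ satisfies $p'<0<p''$. Setting $d=0$ gives the isentropic Navier--Stokes equations.

Humpherys proved that small-amplitude shocks of \eqref{slemrod} are spectrally stable \cite[Theorem 3.1]{Hu}. By a second estimate he showed that monotone shocks of any amplitude have no positive real eigenvalues \cite[Theorem 4.1]{Hu}. Nonreal eigenvalues of larger monotone shocks were bounded for $d\leq1/3$ and then studied numerically. In this paper, we prove by a single short computation that \emph{every monotone shock of \eqref{slemrod} is spectrally stable}. Since small-amplitude shocks are monotone, this contains both theorems.

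The small-amplitude proof in \cite{Hu} follows Matsumura \& Nishihara \cite{MN} in testing the integrated momentum equation against a weighted velocity. Derivatives of the weight then appear in the viscous and capillary terms. They are controlled by Young's inequality together with asymptotic bounds on the first two derivatives of a weak profile. Folino, Lattanzio, \& Plaza \cite{FLP} extended this spectral energy estimate to variable viscosity and capillarity, again for weak shocks. Nonlinear stability of weak Korteweg shocks has been proved in various settings by Chen, He, \& Zhao \cite{CHZ}, by Han, Kang, Kim, \& Lee \cite{HKKL}, and by Eun, Kang, \& Kim \cite{EKK}. At large amplitude, Zumbrun \cite{Z} treated stationary phase transitions for a van der Waals pressure, which are waves of a different type.

The work closest to ours in method concerns $d=0$. There, Vasseur \& Yao \cite{VY} and He \& Huang \cite{HH} proved stability at all amplitudes by combining integrated coordinates \cite{MN,Go} with the effective velocity $u-v_x/v$ of Shelukhin and of Bresch \& Desjardins; see \cite{HH} for its history. We take both devices from them. What we add is the choice of weight. Pressure and capillarity enter the linearization about a profile $\bV$ only through the positive operator
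\[
K=c(x)-d\,\partial_x^2,
\]
where $c$ is a positive multiple of $-p'(\bV)$, and we weight the effective velocity by $K^{-1}$. At a constant state this is a frequency-dependent symmetrizer of the kind used in \cite{Hu.2}. Along a profile, it cancels the coupling terms exactly and leaves only the commutator $[\partial_x,K]=c'$, which has the favorable sign when the profile is monotone. Thus there are no remainders to absorb, and no profile asymptotics are needed.

The plan of the paper is as follows. In Section \ref{prelim}, we fix the scaling, prove that weak shocks are monotone, and make the usual reduction to point spectrum. The only outside result used there, apart from textbook analysis, is the Fredholm theorem for asymptotically constant linear ODEs. In Section \ref{spec}, we derive the energy identity and deduce stability. Section \ref{disc} lists some questions that remain.

\section{Preliminaries}
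\label{prelim}

In this section, we recall the profile equation and the eigenvalue problem in the scaling of \cite{Hu}. We also prove the two auxiliary facts that we need: a criterion for monotonicity, and the absence of unstable essential spectrum.

\subsection{Shock Profiles}

A shock profile is a traveling wave $(\bV,\hat u)(x-st)$ of \eqref{slemrod}, with $\bV>0$, which joins two distinct constant states and whose derivatives vanish at infinity. Since $p'<0$, the Rankine--Hugoniot conditions give $s\neq0$. After passing to the moving frame and rescaling $(x,t,u)\to(-sx,s^2t,-u/s)$, the profile is a stationary solution of
\begin{equation}
\label{scaled}
\begin{split}
v_t+v_x-u_x&=0,\\
u_t+u_x+a\,p(v)_x&=\left(\frac{u_x}{v}\right)_x-d\,v_{xxx},
\end{split}
\end{equation}
where $a=1/s^2$. Write $v_\pm=\bV(\pm\infty)>0$ in these coordinates. Then $\hat u'=\bV'$, and one integration gives
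\begin{equation}
\label{profile}
d\,\bV''=\frac{\bV'}{\bV}-F(\bV),\qquad F(v)=v-v_-+a\bigl(p(v)-p(v_-)\bigr),
\end{equation}
with $a$ determined by $F(v_+)=0$. The function $F$ is strictly convex, so it is negative between its zeros $v_\pm$ and positive outside. Multiplying \eqref{profile} by $\bV'$ and integrating gives $\ip(\bV')^2/\bV=\int_{v_-}^{v_+}F$, which forces $v_+<v_-$. We call $v_--v_+$ the amplitude, and we call the profile monotone if $\bV'\leq0$.

Profiles exist at every amplitude \cite{Hu,FLP}, but our arguments apply to any given profile and do not use its construction. Note that $\bV$ ranges over a compact subset of $(0,\infty)$, and that $\bV'$ and $\bV''$ are bounded.

\subsection{Monotonicity}

Set
\begin{equation}
\label{dstar}
d_*=\frac{1}{4v_-^2F'(v_-)}.
\end{equation}
By the mean value theorem, $a=-1/p'(v_0)$ for some $v_0\in(v_+,v_-)$. Hence $F'(v_-)=1-p'(v_-)/p'(v_0)$ lies in $(0,1)$, and it tends to zero with the amplitude. Therefore
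\begin{equation}
\label{dlimit}
d_*>\frac{1}{4v_-^2},\qquad\text{and}\qquad d_*\to\infty\quad\text{as } v_+\to v_-.
\end{equation}
The threshold $d_*$ was identified in \cite[Theorem 2.2]{Hu}. We prove the half of that statement that we need by the linear barrier familiar from Fisher--KPP and KdV--Burgers fronts; compare \cite{BS}.

\begin{lemma}
\label{mono}
If $0\leq d\leq d_*$, then the profile is monotone.
\end{lemma}

\begin{proof}
For $d=0$, equation \eqref{profile} is a scalar first-order equation, whose solutions are monotone. Let $d>0$. We first show that $v_+\leq\bV<v_-$.

At a minimum of $\bV$ lying below $v_+$, we would have $d\bV''=-F(\bV)<0$, which is impossible. Thus $\bV\geq v_+$.

Suppose next that $\bV$ takes the value $v_-$, and let $x_0$ be the last point where it does. Then $\bV'(x_0)\leq0$, and $z=v_--\bV\geq0$ on $[x_0,\infty)$. Put
\[
q=\bV'+\frac{z}{2dv_-},\qquad b=\frac1{\bV}-\frac1{2v_-}.
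\]
On $[x_0,\infty)$ we have $b\geq1/(2v_-)$, and $-F(\bV)\leq F'(v_-)z$ by convexity. So \eqref{profile} gives
\[
d\,q'-bq=-F(\bV)-\frac{bz}{2dv_-}\leq\left(F'(v_-)-\frac1{4dv_-^2}\right)z\leq0.
\]
Since $q(x_0)\leq0$, it follows that $q\leq0$ on $[x_0,\infty)$. This contradicts $q(+\infty)=(v_--v_+)/(2dv_-)>0$. Thus $\bV<v_-$.

We now have $F(\bV)\leq0$, that is, $d\bV''\geq\bV'/\bV$. Hence the function $\bV'(x)\exp\bigl(-\int_0^x(d\bV)^{-1}\bigr)$ is nondecreasing. It tends to zero as $x\to+\infty$, and so $\bV'\leq0$.
\end{proof}

\subsection{The Stability Problem}

Linearization of \eqref{scaled} at the profile leads to
\begin{subequations}
\label{ep}
\begin{align}
\lambda v+v'-u'&=0,\label{ep:1}\\
\lambda u+u'-\left(fv+\frac{u'}{\bV}-d\,v''\right)'&=0,\label{ep:2}
\end{align}
\end{subequations}
where
\[
f=c-\frac{\bV'}{\bV^2},\qquad c=-a\,p'(\bV).
\]
Both $f$ and $c$ are bounded with bounded derivatives, and $\inf c>0$. We write the left side of \eqref{ep} as $(\lambda-\CalL)(v,u)$. The operator $\CalL$ acts on the energy space $H^1\times L^2$, with domain $\CalD=H^3\times H^2$ if $d>0$ and $\CalD=H^2\times H^2$ if $d=0$. As in \cite{Hu}, the shock is called \emph{spectrally stable} if $\CalL$ has no spectrum in
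\[
P=\{\lambda\in\mathbb{C}:\Real\lambda\geq0,\ \lambda\neq0\}.
\]

The reduction to eigenvalues is standard (see \cite{Hu.2,FLP}), and we include it for completeness. It uses the following theorem; see \cite{Pa} and \cite[Theorem 2.1]{RS}. \emph{Let $A(x)$ be a continuous square matrix function on $\mathbb{R}$ whose limits $A(\pm\infty)$ exist and have no purely imaginary eigenvalues. Then $\partial_x-A:H^1\to L^2$ is Fredholm of index $n_--n_+$, where $n_\pm$ is the dimension of the unstable subspace of $A(\pm\infty)$.}

\begin{lemma}
\label{ess}
For any profile, every point of the spectrum of $\CalL$ in $P$ is an eigenvalue.
\end{lemma}

\begin{proof}
Fix $\lambda\in P$ and $(r_1,r_2)\in H^1\times L^2$. Introducing the momentum flux $m$, we write $(\lambda-\CalL)(v,u)=(r_1,r_2)$ as
\begin{equation}
\label{flux}
v'-u'=r_1-\lambda v,\qquad d\,v''-\frac{u'}{\bV}=m-u+fv,\qquad m'=r_2-\lambda u.
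\end{equation}
This is a first-order system $W'-A(x)W=R$ with $R\in L^2$, for $W=(v,v',u,m)$ if $d>0$ and for $W=(v,u,m)$ if $d=0$. The first two equations in \eqref{flux} show that $W\in H^1$ exactly when $(v,u)\in\CalD$.

The matrix $A$ depends on $x$ only through $\bV$ and $\bV'$. For $\sigma\in[v_+,v_-]$, let $A_\sigma$ be its value at $\bV=\sigma$, $\bV'=0$. If $i\xi$ is an eigenvalue of $A_\sigma$ with $\xi$ real, then the corresponding constant-coefficient version of \eqref{ep} has a nonzero solution proportional to $e^{i\xi x}$. Thus $\mu=\lambda+i\xi$ satisfies
\[
\mu^2+\frac{\xi^2}{\sigma}\,\mu+\xi^2\bigl(-a\,p'(\sigma)+d\xi^2\bigr)=0.
\]
If $\xi\neq0$, the coefficients are positive and so $\Real\lambda=\Real\mu<0$. If $\xi=0$, then $\lambda=0$. Both cases are excluded, so the unstable dimension of $A_\sigma$ does not depend on $\sigma$, and $\partial_x-A$ is Fredholm of index zero.

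If $\lambda$ is not an eigenvalue, then $\partial_x-A$ is injective, hence surjective. The bounded map $\lambda-\CalL:\CalD\to H^1\times L^2$ is then bijective, and so has a bounded inverse.
\end{proof}

\section{Spectral Stability}
\label{spec}

In this section, we prove stability for monotone shocks and then specialize to small amplitude. We write $\langle y,z\rangle=\ip y\bar z$ and
\[
Kv=cv-d\,v''.
\]

\begin{theorem}
\label{main}
Every monotone shock of \eqref{slemrod} is spectrally stable.
\end{theorem}

\begin{proof}
Let $(v,u)\in\CalD$ solve \eqref{ep} with $\lambda\in P$. By Lemma \ref{ess}, it suffices to show that $v=u=0$.

By \eqref{ep:1}, we have $fv+u'/\bV=cv+(\lambda+\partial_x)(v/\bV)$. So in terms of the linearized effective velocity $h=u-(v/\bV)'$, equation \eqref{ep:2} reads
\[
\lambda h+h'=(Kv)'.
\]
This equation and \eqref{ep:1} show that the $H^1$ functions
\[
\phi=\frac{u-v}{\lambda},\qquad\psi=\frac{Kv-h}{\lambda}
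\]
satisfy $\phi'=v$ and $\psi'=h$. Their definitions can therefore be written as
\begin{subequations}
\label{iep}
\begin{align}
\lambda\phi+\phi'&=\psi'+(v/\bV)',\label{iep:1}\\
\lambda\psi+\psi'&=Kv.\label{iep:2}
\end{align}
\end{subequations}

Now let $g$ solve $Kg=\psi$. If $d=0$, this means $g=\psi/c\in H^1$. If $d>0$, the Lax--Milgram lemma gives $g\in H^1$, and then $g\in H^3$ because $d\,g''=cg-\psi$. In either case, integration by parts gives $\langle Kv,g\rangle=\langle v,\psi\rangle$ and
\[
\Real\langle\psi',g\rangle=\Real\langle(cg)'-d\,g''',g\rangle=\frac12\ip c'|g|^2.
\]
Pairing \eqref{iep:1} with $\phi$ and \eqref{iep:2} with $g$, and taking real parts, we get
\begin{align*}
\Real(\lambda)\ip|\phi|^2+\ip\frac{|v|^2}{\bV}&=-\Real\langle\psi,v\rangle,\\
\Real(\lambda)\ip\bigl(c|g|^2+d|g'|^2\bigr)+\frac12\ip c'|g|^2&=\Real\langle v,\psi\rangle.
\end{align*}
The right sides cancel on adding. Since $c'=-a\,p''(\bV)\bV'$, we obtain
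\begin{equation}
\label{identity}
\Real(\lambda)\ip\bigl(|\phi|^2+c|g|^2+d|g'|^2\bigr)+\ip\frac{|v|^2}{\bV}-\frac a2\ip p''(\bV)\,\bV'\,|g|^2=0.
\end{equation}
As $\Real\lambda\geq0$ and $\bV'\leq0$, each of the three terms, taken with its sign, is nonnegative. Hence $v=0$. Then $u'=0$ by \eqref{ep:1}, and so $u=0$.
\end{proof}

\begin{corollary}
\label{small}
Every shock of \eqref{slemrod} with $0\leq d\leq d_*$ is spectrally stable. In particular:
\begin{enumerate}
\item[(i)] for each $d\geq0$ and $v_->0$, all shocks of sufficiently small amplitude are spectrally stable;
\item[(ii)] if $d\leq1/(4v_-^2)$, then shocks of every amplitude are spectrally stable.
\end{enumerate}
\end{corollary}

\begin{proof}
Combine Lemma \ref{mono}, Theorem \ref{main}, and \eqref{dlimit}.
\end{proof}

\begin{remark}
Part (i) is \cite[Theorem 3.1]{Hu}, now with the explicit smallness condition $4dv_-^2(1+a\,p'(v_-))\leq1$. The case of real $\lambda$ in Theorem \ref{main} is \cite[Theorem 4.1]{Hu}. For $d=0$, the weight $K^{-1}$ is multiplication by $1/c$, and \eqref{identity} is the spectral form of the basic estimate of \cite{VY,HH}.
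\end{remark}

\section{Discussion and Open Problems}
\label{disc}

Theorem \ref{main} confirms the Evans function computations of \cite{Hu} throughout the monotone regime. It needs neither an adiabatic pressure law nor a high-frequency bound.

For $d>d_*$, the rest point of \eqref{profile} at $v_-$ is a spiral and the profile oscillates \cite{Hu,FLP}. We prove nothing about the stability of such profiles. The derivation of \eqref{identity} does not use monotonicity, however, so any instability must be driven by the last integral over the set where $\bV'>0$. It would be interesting to control that contribution for the mildly oscillatory profiles that are found numerically to be stable in \cite{Hu}. Some restriction may well be needed, since strongly oscillatory KdV--Burgers type fronts can be unstable \cite{PSW}. It is also natural to ask whether the weight $K^{-1}$ can be used in the time domain to prove nonlinear stability of large monotone shocks, as the weight $1/c$ does when $d=0$.

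\end{document}
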